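\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Mk}{\mathcal{M}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pk}{\mathit{pk}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\rt}{\mathrm{right}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tr}[1]{[\![#1]\!]}
\newcommand{\pass}[1]{(\!|#1|\!)}

\title{Psi-calculi on bit strings:\\ computational soundness for arbitrary data and logic}
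\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Psi-calculi and the applied pi-calculus let their user postulate arbitrary operations and tests on data, and treat a restricted name as a perfect secret. We prove that these postulates can be realised whenever the tests are efficiently decidable. Assuming subexponentially secure indistinguishability obfuscation and one-way functions, and the decisional Diffie--Hellman assumption, every such logic has an implementation on bit strings in which trace equivalence of replicated sequential roles coincides with computational indistinguishability under active attack. In particular, bisimilarity implies computational security. There is no condition on the equations, on key cycles or on the release of keys, and no random oracle is used.

The implementation has public parameters. They fix polynomial bounds on the size of a message and on the length of a causal chain, but not on the number of sessions or the running time of the attacker. We also show that any theorem of this generality implies indistinguishability obfuscation, and that the theorem becomes false if exact symbolic equivalence is relaxed to equivalence up to exponentially small probability.
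\end{abstract}

\section{Introduction}

In the symbolic model of Dolev and Yao~\cite{DY} a message is a term, and an attacker can do nothing with it except apply the operations of a signature. The applied pi-calculus of Abadi and Fournet~\cite{AF} makes the signature and its equations a parameter. The psi-calculi of Bengtson, Johansson, Parrow and Victor~\cite{psi} go further and make the whole logic a parameter. To introduce a cryptographic primitive in these calculi one writes down what it should do, and its security is that nothing else can be done. Thus in \cite[Section~4.2]{psi} a hash function is a symbol without equations, and Diffie--Hellman key agreement is one equation.

It is not evident that this freedom is legitimate. A real attacker holds bit strings and the code that processes them, and a primitive postulated in one line may have no secure realisation at all. Beginning with Abadi and Rogaway~\cite{AR}, a long series of \emph{computational soundness} theorems has justified the symbolic model for particular primitives, usually with restrictions on how protocols use them. For hash functions and exclusive or there are impossibility results for the strongest notions of soundness~\cite{BP,BPWhash}. So the calculi are parametric, whereas their justification has been supplied one instance at a time.

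We give one soundness theorem for all efficiently computable instances. From a program for the operations and tests we construct an implementation, usable by anyone who has its public parameters, in which symbolically equivalent protocols are indistinguishable to every polynomial-size active attacker. Efficiently decidable trace properties are preserved as well. For psi-calculus agents built from sequential roles the result is full abstraction. To our knowledge no earlier theorem provides sound implementations of arbitrary equational theories.

The idea is to let each message carry two encrypted values, one for each of the protocols being compared, together with a tag. An obfuscated program computes the tag of a result from the tags of the operands. The pairs of values that can be derived from the honest messages form a subalgebra, and symbolic equivalence says that no test separates the two components of such a pair. The difficulty is that this subalgebra is chosen by the attacker after the program has been published, and has no short description. We show that the program can nevertheless be altered freely outside it, one point at a time.

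This is an existence result. The implementation is far from practical, it needs honestly generated public parameters, and it says nothing about the primitives in everyday use. Like levelled homomorphic encryption, it is set up for a chosen polynomial depth of computation. Its strongest assumption, obfuscation, is unavoidable at least in its polynomially secure form.

Section~\ref{sec:def} defines protocols and implementations and states the main theorem. In Section~\ref{sec:expr} we derive full abstraction for psi-calculi and compare with earlier work, and Section~\ref{sec:app} gives some instances. Section~\ref{sec:sound} contains the construction and its proof. Section~\ref{sec:concl} lists what remains open.

\section{Definitions}\label{sec:def}

Everything depends on a security parameter $\lambda$, which we mostly leave implicit and take to be sufficiently large. ``Polynomial'' and ``negligible'' refer to $\lambda$. An \emph{attacker} is a family of probabilistic interactive circuits of polynomial size that ends by outputting a bit. Two games are \emph{indistinguishable} if, for every attacker, the probabilities that this bit is $1$ differ negligibly.

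\subsection{Data algebras}

We first isolate what an agent can do with data: create names, apply operations and make tests. Names are represented by \emph{identifiers} from $I=\bits^{2\lambda}$.

\begin{definition}[Data algebra]
A \emph{data algebra} has a set of \emph{values} $V=\bits^\ell$ and an arity $r\geq1$, where $\ell$ and $r$ are polynomials, and three polynomial-time functions:
\[
\begin{array}{ll}
\s{nm}: I\to V & \text{Names}\\
\s{op}: \bits^\ell\times V^r\to V & \text{Operations}\\
\s{obs}: V\to\bits & \text{Observation}
\end{array}
\]
We write $\s{op}_a(v_1,\dots,v_r)$ for the operation selected by the string $a$. There must be a string $\s{id}$ with $\s{op}_{\s{id}}(v_1,\dots,v_r)=v_1$.
\end{definition}

An operation may ignore arguments, which we then omit. A test on several values, such as equality, is an operation that computes a bit, followed by $\s{obs}$. In all our examples $V$ contains two values called $0$ and $1$, $\s{obs}$ holds only of $1$, and an operation returns $0$ in every case that we do not mention.

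\subsection{Protocols}

\begin{definition}[Protocol]
A \emph{protocol} has polynomially many \emph{private names} and polynomially many \emph{sessions}. A session is a deterministic program with a memory for bits and with registers for values. Initially its registers hold the private names. It can use registers only by copying them, applying an operation $\s{op}_a$ to them, or reading $\s{obs}$ of one of them. In an \emph{activation} it receives a bit string and a value, and answers with a bit string and a value. The size of the program and the duration of an activation are polynomially bounded, whatever it receives. The protocol has \emph{depth} $d\geq1$ if, within one activation, operations are nested to depth less than $d$.
\end{definition}

The bit strings carry public information, such as a channel or the fact that a test failed. The environment schedules the sessions and carries all messages between them. Symbolically it builds its messages by \emph{recipes}
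\[
R ::= n \mid z_k \mid \s{op}_a(R_1,\dots,R_r),
\]
where $n\in I$ and $z_k$ stands for the value in the $k$th answer.

A \emph{script} is a finite sequence of triples $(j_k,\beta_k,R_k)$, where $R_k$ may mention $z_1,\dots,z_{k-1}$. Let $\tilde n$ be a sequence of distinct identifiers, one for each private name of a protocol $P$, none of which occurs in the script. In the \emph{symbolic run} the private names have the values $\s{nm}(\tilde n)$, and step $k$ activates session $j_k$ with the bit string $\beta_k$ and the value $\val_P(R_k)$. Here $\val_P(n)=\s{nm}(n)$, $\val_P(z_k)$ is the value answered in step $k$, and operations are evaluated in the algebra.

We measure causal depth by logical clocks in the manner of Lamport~\cite{Lam}. An identifier has \emph{level} $0$, and the level of $\s{op}_a(R_1,\dots,R_r)$ is one more than the largest level of its arguments. Each session has a \emph{clock} $h$, initially $0$. An activation with an input of level $i$ sets
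\[
h:=\max(h,i)+d,
\]
and the new clock is the level of the answer $z_k$. Levels depend only on the script and on $d$. A script is \emph{$L$-bounded} if no level in it exceeds $L$. This does not bound its length or the number of sessions that it uses.

\begin{definition}[Symbolic equivalence]\label{def:equiv}
Let $P$ and $Q$ have the same depth and the same numbers of private names and sessions. Then $P\approx_L Q$ if, for every sequence $\tilde n$ of distinct identifiers and every $L$-bounded script avoiding $\tilde n$,
\begin{enumerate}
\item $P$ and $Q$ answer with the same bit strings, and
\item $\s{obs}(\val_P(R))=\s{obs}(\val_Q(R))$ for all recipes $R$ of level at most $L$ that avoid $\tilde n$.
\end{enumerate}
\end{definition}

The second clause is static equivalence. The two protocols need not have the same control flow.

\subsection{Implementations}

\begin{definition}[Implementation]\label{def:impl}
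An \emph{implementation with $L$ levels} of a data algebra consists of probabilistic polynomial-time algorithms $\s{Setup}$, $\s{New}$, $\s{Op}$ and deterministic polynomial-time algorithms $\s{Obs}$, $\s{Val}$. $\s{Setup}$ produces public parameters, which are an implicit input of $\s{New}$, $\s{Op}$ and $\s{Obs}$, and a key for $\s{Val}$. An \emph{encoding} $e$ is a string that displays a level in $\{0,\dots,L\}$. It is \emph{valid} if $\s{Obs}(e)\neq\bot$, and its \emph{value} is $\s{Val}(e)$. The following must always hold.
\begin{enumerate}
\item $\s{New}$ returns an identifier $n$ and a valid encoding of level $0$ with value $\s{nm}(n)$.
\item If $e_1,\dots,e_r$ are valid, of level $i<L$, and have values $v_1,\dots,v_r$, then $\s{Op}(a,e_1,\dots,e_r)$ is valid, of level $i+1$, and has value $\s{op}_a(v_1,\dots,v_r)$.
\item If $e$ is valid then $\s{Obs}(e)=\s{obs}(\s{Val}(e))$.
\end{enumerate}
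Moreover, two calls of $\s{New}$ return the same identifier with negligible probability.
\end{definition}

The key for $\s{Val}$ is given to nobody. It serves only to say what a run means. Honest parties and attackers therefore have the same algorithms at their disposal.

A protocol is \emph{compiled} as follows. Its private names are created by $\s{New}$, its registers hold encodings, and it calls $\s{Op}$ and $\s{Obs}$ in place of $\s{op}$ and $\s{obs}$. It uses $\s{id}$ to raise the operands of an operation to the largest of their levels, and to raise each answer to the level of the new clock. By the definition of depth, every answer passes through at least one such final $\s{id}$.

The attacker receives the public parameters and then activates sessions adaptively, with any strings it likes. A request is ignored if its encoding is invalid or the clock would exceed $L$. The \emph{record} of a symbolic or compiled run consists of $\tilde n$ and the sequence of triples (session, bit string received, value received) of its activations. The record determines all values that the protocol computes.

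\begin{definition}[Soundness]\label{def:sound}
An implementation with $L$ levels is \emph{sound} if the following hold for all protocols.
\begin{enumerate}
\item Equivalences: if $P\approx_L Q$ then the compiled $P$ and $Q$ are indistinguishable.
\item Traces: if a polynomial-time predicate holds of the records of all $L$-bounded symbolic runs of $P$, then against every attacker it holds of the record of the compiled run, except with negligible probability.
\end{enumerate}
\end{definition}

An \emph{indistinguishability obfuscator}~\cite{BGI} is a probabilistic polynomial-time algorithm that transforms a circuit into one with the same function, such that its outputs on two circuits of the same size and function are indistinguishable. For a construction from well-studied assumptions see~\cite{JLS}.

\begin{assumption}\label{ass}
For some $\varepsilon>0$ there are an indistinguishability obfuscator and a one-way function against which, for all large security parameters $k$, circuits of size $2^{k^\varepsilon}$ have advantage at most $2^{-k^\varepsilon}$. The decisional Diffie--Hellman assumption (DDH) holds against polynomial-size circuits in some family of groups of prime order.
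\end{assumption}

\begin{theorem}[Universal soundness]\label{thm:main}
Under Assumption~\ref{ass}, every data algebra has a sound implementation with $L$ levels, for every polynomial $L$.
\end{theorem}

Note the order of the quantifiers. The implementation is fixed before the protocol, its number of sessions, and the attacker.

\subsection{Illustrative examples}\label{sec:ex}

Suppose that the algebra has pairs. A session that returns its input $v$ is equivalent to one that returns the first component of $(v,v)$. The second does more work, and the level of its answer would betray this if it were not raised to a public value. This is one purpose of the clock.

The next example shows that exact equivalence is essential in Theorem~\ref{thm:main}. It adapts Nielsen's counting argument~\cite{Nie}.

\begin{proposition}[Approximate equivalence is not preserved]\label{prop:approx}
There is a data algebra such that, for each of its implementations with at least four levels, there are two distributions on protocols with the following property. An unbounded symbolic attacker that chooses its script adaptively distinguishes them with advantage at most $2^{-\lambda}$, but an attacker distinguishes the compiled protocols with advantage $1$.
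\end{proposition}

\begin{proof}
The values are bits, identifiers, and objects $\s{lock}(b,n)$ for a bit $b$ and an identifier $n$. The operations are $\s{id}$, the maps $n\mapsto\s{lock}(b,n)$, and $\s{open}(\s{lock}(b,n),n)=b$. Choose a polynomial $t$ such that the encodings of level $2$ produced by the implementation can be written with $t$ bits.

Let $\tilde b$ be uniform in $\bits^{t+\lambda}$. The protocols $P_{\tilde b}$ and $Q_{\tilde b}$ have depth $2$ and one private name $k$. For $j\leq t+\lambda$, session $j$ answers $\s{lock}(b_j,k)$. One further session first receives, as a bit string, a circuit $\Gamma$ with $t$ inputs, and answers $k$. It then receives $y\in\bits^t$. In $P_{\tilde b}$ it answers whether $\Gamma(y)=\tilde b$, and in $Q_{\tilde b}$ it answers no. After that its answers are constant.

Until $k$ is released, each value that a symbolic attacker computes is either one of the locks it was given or is independent of $\tilde b$. Its observations, and hence $\Gamma$, are independent of $\tilde b$. So $\tilde b$ lies in the range of $\Gamma$ with probability at most $2^{-\lambda}$, and otherwise the two protocols behave identically.

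Against the compiled protocols, the attacker collects the encodings of all the locks, at level~$2$. It lets $\Gamma(y)$ be the circuit that opens them with the encoding $y$, using $\s{Op}$ with fixed coins and $\s{Obs}$. It then sends as $y$ the encoding of $k$ that it has just received.
\end{proof}

There is no conflict with Theorem~\ref{thm:main}, since $P_{\tilde b}\not\approx_L Q_{\tilde b}$ for every $\tilde b$: some script guesses $\tilde b$. The equivalences of process calculi are exact, and their only unguessable secrets are names.

\section{Expressiveness and related work}\label{sec:expr}

\subsection{Psi-calculi}

We need little from~\cite{psi}. A psi-calculus has terms, conditions $\varphi$, and assertions $\Psi$ with a composition $\otimes$ and a unit $\unit$. Its entailment relation $\Psi\vdash\varphi$ is equivariant, that is, invariant under permutations of names. The frame of an agent is the composition of its unguarded assertions $\pass{\Psi}$, under its restrictions. Bisimilar agents match each other's transitions with bisimilar derivatives, and their frames entail the same conditions.

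Fix a psi-calculus whose terms include those built from names and a finite set of function symbols, and whose conditions include the \emph{atoms} $p(M_1,\dots,M_k)$ over these terms, for a finite set of predicate symbols $p$. Below, $M$ ranges over these terms and $\varphi$ over atoms. They are represented as graphs with sharing, and the size $\|M\|$ is the number of distinct subterms. We call the calculus \emph{efficient} if $\unit\vdash\varphi$ is decidable in time polynomial in the size of $\varphi$. Nothing else is asked of the logic.

\begin{definition}[Systems]
\emph{Roles} are given by
\[
S ::= \mathbf{0} \mid \s{in}(x).S \mid \s{out}(M).S \mid (\nu n)S \mid \mathbf{if}\ \varphi\ \mathbf{then}\ S\ \mathbf{else}\ S .
\]
A \emph{system} is an expression $(\nu\tilde k)(U_1\mid\dots\mid U_m)$ without free names, where each $U_i$ is a role $S_i$ or a replicated role $!S_i$. In the first case $U_i$ has one session $(i,1)$, and in the second it has sessions $(i,j)$ for all $j\geq1$.
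\end{definition}

These are essentially the simple processes of Comon-Lundh and Cortier~\cite{CC}. Public names can be supplied as constants.

To run a system, instantiate $\tilde k$, and the restricted names of every session, by distinct \emph{private} names. Sessions pass restrictions and conditionals silently, deciding $\varphi$ by $\unit\vdash\varphi$. Let $\sigma$ map $z_k$ to the $k$th term output so far. The action $\s{out}(s)$ is possible if session $s$ has reached an output, and it extends $\sigma$. The action $\s{in}(s,M)$ is possible if $s$ has reached an input, which then receives $M\sigma$. Here $M$ contains no private name and no $z_k$ outside the domain of $\sigma$.

Systems $A$ and $B$ with the same sessions are \emph{trace equivalent} if they perform the same sequences of actions and, after each such sequence,
\[
\unit\vdash\varphi\sigma_A \iff \unit\vdash\varphi\sigma_B \qquad\text{for all $\varphi$ without private names.}
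\]
By equivariance the choice of private names does not matter.

We now turn systems into protocols. Symbolic terms hide their size, so messages must be padded. Fix a polynomial $W\geq\lambda$ and regard $I$ as a set of names. The algebra $\mathcal{A}_W$ has arity $\lambda$. Its values are $0$, $1$, and the pairs $(M,w)$ where $M$ has names in $I$ and $\|M\|\leq w\leq W$. We call $w$ the \emph{weight}. Let $\s{nm}(n)=(n,1)$. A \emph{context} $C$ is a term or atom of size at most $W$, without names, over $k\leq\lambda$ holes. Besides $\s{id}$ there are the following operations.
\begin{itemize}
\item For a term context $C$ and $w\leq W$: map $(M_1,w_1),\dots,(M_k,w_k)$ to $(C[M_1,\dots,M_k],w)$, provided that $\|C\|+w_1+\dots+w_k\leq w$.
\item For an atom context $C$: map $(M_1,w_1),\dots,(M_k,w_k)$ to $1$ if $\unit\vdash C[M_1,\dots,M_k]$.
\item For $0\leq w\leq W$: map a pair of weight $w$ to $1$.
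\end{itemize}
If the calculus is efficient then $\mathcal{A}_W$ is a data algebra.

For a polynomial $q$, the protocol $A^q$ has the sessions $(i,j)$ of $A$ with $j\leq q$. Each follows its role, and keeps a counter $\mu$, initially $\lceil\log_2\lambda\rceil$. The bit string of an activation requests an input or an output.
\begin{itemize}
\item On an input the session finds the weight $w$ of the value received by trying all weights. It accepts if its role has reached an input, the value is a pair, and $\mu+w\leq W$. It then adds $w$ to~$\mu$.
\item On an output it accepts if its role has reached some $\s{out}(M)$. It then builds $M$ from its names and inputs by one operation, with weight $\mu$. For large $\lambda$ the proviso of that operation holds.
\end{itemize}
The bit string of the answer says whether the request was accepted. The value of the answer is $0$ except for an accepted output. The protocol has depth $2$. When comparing two protocols we add unused private names so that they have equally many.

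\begin{theorem}[Full abstraction]\label{thm:fa}
Suppose Assumption~\ref{ass}. For every efficient psi-calculus and polynomial $W\geq\lambda$ there is an implementation of $\mathcal{A}_W$ such that, for all systems $A$ and $B$ with the same sessions, the following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are trace equivalent;
\item for every polynomial $q$, the compiled $A^q$ and $B^q$ are indistinguishable.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a sound implementation with $W$ levels from Theorem~\ref{thm:main}.

$(1\Rightarrow2)$ It suffices to prove $A^q\approx_W B^q$. Fix $\tilde n$, and by equivariance use it for the private names of the sessions concerned. We claim that after any script avoiding $\tilde n$:
\begin{enumerate}
\item[(a)] the same requests have been accepted in both protocols, corresponding counters are equal, and the roles are in the states reached by $A$ and $B$ after one common sequence of actions;
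\item[(b)] a recipe avoiding $\tilde n$ either has the same bit as its value in both runs, or has values $(M\sigma_A,w)$ and $(M\sigma_B,w)$ for one weight $w$ and one term $M$ without private names.
\end{enumerate}
We use induction on the script. For a new input request, (b) shows that the check on the weight has the same outcome on both sides, and that if it succeeds the request corresponds to a single action $\s{in}(s,M)$. An output request corresponds to $\s{out}(s)$. By trace equivalence the action is possible on both sides or on neither, which gives (a). The new answer satisfies (b) because the counters agree. Then (b) follows for all recipes by structural induction, where atom contexts use the clause on conditions in trace equivalence. Together (a) and (b) give Definition~\ref{def:equiv}.

$(2\Rightarrow1)$ If (1) fails, there is a sequence of actions performed by both systems, followed by an action that only one can perform or by an atom that holds in only one. This is a fixed finite object. An attacker creates the names in it by $\s{New}$, and builds each term and the atom by one operation, with the least possible weight. Weights are $O(\log\lambda)$ and levels are $O(1)$, so for $q=\lambda$ and large $\lambda$ no bound is reached. All identifiers are distinct except with negligible probability. By Definition~\ref{def:impl} and equivariance the attacker then observes the difference.
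\end{proof}

The efficiency hypothesis is essentially necessary: any implementation of $\mathcal{A}_W$ decides $\unit\vdash\varphi$ in probabilistic polynomial time.

It remains to connect trace equivalence with bisimilarity. Say that the calculus \emph{has aliases} if it has conditions $\neg\varphi$ and assertions $[z:=M]$, if substitution acts syntactically on terms, on $\varphi$ and $\neg\varphi$, and on the term in an alias, and if the following holds. Let $z_1,\dots,z_k$ be distinct, with $z_j$ not in $M_1,\dots,M_j$. Let $\Psi=[z_1:=M_1]\otimes\dots\otimes[z_k:=M_k]$, and let $\sigma$ expand these aliases. Then
\[
\Psi\vdash\varphi\iff\unit\vdash\varphi\sigma,\qquad
\Psi\vdash\neg\varphi\iff\unit\nvdash\varphi\sigma,
\]
and names other than the $z_j$ are channel equivalent under $\Psi$ exactly when they are equal. A role on channel $c$ is then an agent, by
\[
\begin{array}{rcl}
\tr{\s{in}(x).S}_c &=& c(x).\tr{S}_c\\
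\tr{\s{out}(M).S}_c &=& (\nu z)\,\overline{c}\,z.\bigl(\pass{[z:=M]}\mid\tr{S}_c\bigr)\\
\tr{\mathbf{if}\ \varphi\ \mathbf{then}\ S\ \mathbf{else}\ S'}_c &=& \mathbf{case}\ \varphi:\tr{S}_c\ [\!]\ \neg\varphi:\tr{S'}_c
\end{array}
\]
and homomorphically for $\mathbf 0$ and restriction. The agent $\tr{A}$ is obtained from $A$ by replacing each $S_i$ with $(\nu c)\,\overline{a_i}\,c.\tr{S_i}_c$, for distinct reserved names $a_i$.

\begin{proposition}[Bisimilarity is sound]\label{prop:bisim}
In a psi-calculus with aliases, let $A$ and $B$ have the same sessions. If $\tr{A}$ and $\tr{B}$ are bisimilar then $A$ and $B$ are trace equivalent.
\end{proposition}

\begin{proof}
Translate a sequence of actions into labels. A session of role $i$ is opened by $\overline{a_i}(\nu c)c$ before its first action, with $c$ fresh. Its inputs become $c\,M$ and its outputs become $\overline{c}(\nu z_k)z_k$. By equivariance we may assume that the terms $M$ avoid all channels.

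By induction on the sequence, $\tr{A}$ can perform the labels exactly when $A$ can perform the actions. Moreover every derivative consists, under restrictions, of unopened roles, one alias for each output, and the remainders of the opened sessions, and expanding the aliases gives the state of~$A$. For the induction step, a label with subject $c$ can only come from the session that owns $c$, and each $\mathbf{case}$ enables exactly the branch that $A$ takes. Hence the frame of the derivative entails an atom $\varphi$ without private names exactly when $\unit\vdash\varphi\sigma_A$. The same holds for $B$, and bisimilarity transfers both the labels and the entailed atoms.
\end{proof}

\subsection{Computational soundness}

Abadi and Rogaway~\cite{AR} treat symmetric encryption without key cycles, against passive attackers. Active attackers were covered by Backes, Pfitzmann and Waidner~\cite{BPW} and by Micciancio and Warinschi~\cite{MW}. The closest predecessor of Theorem~\ref{thm:fa} is the soundness of observational equivalence for symmetric encryption, due to Comon-Lundh and Cortier~\cite{CC}. Backes, Malik and Unruh~\cite{BMU} remove the usual restrictions on the use of keys, for trace properties of public-key encryption and signatures.

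There are also frameworks that are parametric in the theory, notably that of Baudet, Cortier and Kremer~\cite{BCK} for passive attackers, and CoSP~\cite{CoSP} for active ones. They define soundness in general and leave it to be proved for each theory. The two clauses of Definition~\ref{def:sound} follow \cite{CC} and \cite{CoSP}. The first also has the form of the indistinguishability-preserving security of Agrawal, Agrawal and Prabhakaran~\cite{AAP}.

The earlier theorems apply to every implementation of their primitives that meets stated security definitions, and need no bound on depth. Ours constructs one implementation, and applies to every theory. It is consistent with the impossibility results for hashing and exclusive or in \cite{BP,BPWhash}, which concern simulation-based security. It is also consistent with~\cite{Unr}, which concerns the bitwise exclusive or: our encodings are randomised, and even their equality is decided by an algorithm.

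\subsection{Obfuscation}

A theorem for all algebras cannot avoid obfuscation.

\begin{proposition}[Obfuscation is necessary]\label{prop:io}
If every data algebra has a sound implementation with three levels, then an indistinguishability obfuscator exists.
\end{proposition}

\begin{proof}
Let the values be $0$, $1$ and $\s{box}(C)$, for Boolean circuits $C$ described by at most $\lambda$ bits. Let $\s{nm}$ be constantly $0$. The operations are $\s{id}$, the constants $\s{box}(C)$, and $\s{eval}_y(\s{box}(C))=C(y)$. Let $P_C$ be the protocol of depth $2$ whose only session applies the constant $\s{box}(C)$ to its private name and answers the result.

Let $C$ and $C'$ compute the same function. Every operation preserves the relation consisting of the identity and the pair $(\s{box}(C),\s{box}(C'))$, and $\s{obs}$ respects it. Hence $P_C\approx_3P_{C'}$. To obfuscate $C$, output the public parameters and one answer of the compiled $P_C$, at level $2$. This can be evaluated on $y$ by $\s{Op}$ and $\s{Obs}$, and soundness gives indistinguishability. Circuits with several outputs are obfuscated one output at a time.
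\end{proof}

Obfuscation has been used to build particular algebraic structures with ideal properties: multilinear maps by Albrecht et al.~\cite{AFHLP}, and groups by Agrikola and Hofheinz~\cite{AH} and by Agrikola, Hofheinz and Kastner~\cite{AHK}. These are the closest constructions to ours, and we take from them the idea of representing an element by a pair of ciphertexts that obfuscated programs process. Double encryption goes back to Naor and Yung~\cite{NY}. Punctured programs, and the use of points outside the range of a generator, are due to Sahai and Waters~\cite{SW}. Our chain of lossy keys and Lemma~\ref{lem:pio} come from the levelled homomorphic encryption of Canetti, Lin, Tessaro and Vaikuntanathan~\cite{CLTV}.

Our main technical step is Lemmas~\ref{lem:block} and~\ref{lem:closure}, which deal with a subalgebra generated adaptively by unboundedly many messages. They have three relatives. Goyal, Jain and O'Neill~\cite{GJO} obtain security for unboundedly many messages by changing a program one input at a time. Jafargholi et al.~\cite{JKKKPW} handle adaptivity by pebbling arguments that guess only a little at each step. Datta et al.~\cite{DJJKMS} certify chains of nondeterministic steps using subexponential obfuscation.

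\section{Applications}\label{sec:app}

\subsection{Equational theories}

Take the psi-calculus of \cite[Section~4.2]{psi} for an equational theory $E$ that mentions no names and does not equate all terms. Its assertions are finite sets of equations, and $\Psi\vdash M=N$ if this follows from $E$ and $\Psi$. Add conditions $\neg\varphi$, entailed when $\varphi$ is not. This leaves assertion equivalence unchanged, so the result is still a psi-calculus. It has aliases, namely the assertions $\{z=M\}$. Indeed the aliases prove $M=M\sigma$, and conversely applying $\sigma$ to a derivation turns each alias into an identity.

Theorem~\ref{thm:fa} and Proposition~\ref{prop:bisim} therefore apply whenever equality modulo $E$ is decidable in polynomial time. Neither deducibility nor static equivalence needs to be decidable. For example, take pairing, hashing, symmetric and asymmetric encryption, signatures and the Diffie--Hellman equation $\s f(x,\s g(y))=\s f(y,\s g(x))$ from~\cite{psi}, and add exclusive or. Normal forms can be computed bottom-up on the graph of a term, storing a sum as a set of summands and a Diffie--Hellman key as an unordered pair. So all of these have a joint fully abstract implementation.

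\subsection{Key cycles and corruption}

In that theory consider
\[
(\nu k)\Bigl(\,!\,\s{in}(x).(\nu n)\,\s{out}(\s{enc}(\langle k,n\rangle,k\oplus x))
\;\Bigm|\;
!\,(\nu k')\,\s{out}(\s{hash}(k')).\s{in}(y).\s{out}(\s{enc}(y,k')).\s{out}(k')\Bigr).
\]
The first role encrypts a key under related keys that the attacker chooses. The second commits to a key, uses it, and surrenders it if the attacker asks. Each of these patterns is a known obstacle to soundness proofs. Theorem~\ref{thm:fa} needs no special treatment of them. Whether this system is indistinguishable from another is decided by the symbolic semantics alone.

\subsection{Long-running protocols}

The padding of Theorem~\ref{thm:fa} makes an output as heavy as everything its session has received, so a long dialogue can exhaust $W$. For such protocols one can apply Theorem~\ref{thm:main} directly, to the algebra of normal forms of size at most $W$ with an error value for overflow. Sessions may then loop and keep state, and causal chains may have any chosen polynomial length. The symbolic equivalence must in that case be established for the algebra with overflow.

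\section{Soundness}\label{sec:sound}

In this section we prove Theorem~\ref{thm:main}. Fix a data algebra and a polynomial $L$.

\subsection{Definition of the implementation}

We use two tools with ordinary polynomial security. The first is a pseudorandom generator $G:\bits^\lambda\to I$. The second is the following standard form of lossy encryption; compare~\cite{BHY}.

In a DDH group of order $p$ with generators $g$ and $h$, a public key is $\pk=(g,h,g^\xi,h^\zeta)$. In a \emph{normal} key $\xi=\zeta$, and $\sk=\xi$. In a \emph{lossy} key $\xi\neq\zeta$. By DDH the two kinds are indistinguishable. A bit $b$ is encrypted with coins $(\alpha,\gamma)\in\mathbb{Z}_p^2$ as
\[
(g^\alpha h^\gamma,\; g^{\xi\alpha}h^{\zeta\gamma}g^b),
\]
and a value is encrypted bit by bit with independent coins. Under a normal key decryption is always correct, and we extend it to a total function $\s{Dec}(\sk,\cdot)$ into $V$. Under a lossy key the map from coins to ciphertexts is a bijection, so a ciphertext is independent of the value. Put $\s{Rer}(\pk,c,\rho)=c\cdot\s{Enc}(\pk,0^\ell;\rho)$. If $c$ encrypts $v$ with any coins, and $\rho$ is uniform, this is a fresh encryption of $v$. Exponents are written with a fixed number of bits and read modulo $p$. We ignore the negligible error in sampling $\rho$.

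The other tools have \emph{strength} $\kappa$, a polynomial chosen below. This means that circuits of size $2^\kappa$ have advantage at most $\delta=2^{-\kappa}$ against them. Assumption~\ref{ass} provides them, by enlarging their security parameters polynomially.
\begin{itemize}
\item An indistinguishability obfuscator $\Ob$.
\item A length-doubling pseudorandom generator $H$~\cite{HILL}. Its inputs, called \emph{tags}, have at least $\kappa$ bits.
\item Puncturable pseudorandom functions $F$, with whatever polynomial input and output lengths we need \cite{GGM,SW}. For each fixed $x$, a punctured key $K\{x\}$ computes $F(K,\cdot)$ on all inputs except $x$, and given $K\{x\}$ the value $F(K,x)$ is indistinguishable from uniform.
\end{itemize}
Before obfuscation each circuit is padded to a polynomial size that accommodates all its variants below. When a string produced by $F$ serves as encryption coins, it is taken so long that a uniform string would yield coins within statistical distance $\delta$ of uniform. This does not lengthen the ciphertexts.

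\begin{definition}[Track]
A \emph{track} has, for each $0\leq i\leq L$, an independent normal key pair $(\pk_i,\sk_i)$, a key $J_i$ for $F$, and an \emph{evaluator} $E_i$. A \emph{live} evaluator is an obfuscation of
\[
\begin{array}{rcll}
s &\mapsto& \s{Enc}\bigl(\pk_0,\s{nm}(G(s));\,F(J_0,s)\bigr) & \text{if } i=0,\\[2pt]
(a,\tilde c) &\mapsto& \s{Enc}\bigl(\pk_i,\s{op}_a(\s{Dec}(\sk_{i-1},c_1),\dots,\s{Dec}(\sk_{i-1},c_r));\,F(J_i,(a,\tilde c))\bigr) & \text{if } i>0.
\end{array}
\]
An \emph{idle} evaluator encrypts $0^\ell$ instead, and contains no decryption key. A track is live or idle if all its evaluators are. Its public part consists of the $\pk_i$ and the $E_i$.
\end{definition}

We use two independent tracks, \emph{left} and \emph{right}, and mark the right one with primes. A \emph{point} is a pair $x=(c,c')$ of strings of ciphertext length. A \emph{derivation} $u$ of level $0$ is a triple $(s,\rho,\rho')$, and has no premises. A derivation of level $i>0$ is a tuple $(a,x_1,\dots,x_r,\rho,\rho')$, and its \emph{premises} are the points $x_j=(c_j,c'_j)$. The \emph{conclusions} are
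\[
\begin{array}{rcl}
\con_0(u)&=&\bigl(\s{Rer}(\pk_0,E_0(s),\rho),\ \s{Rer}(\pk'_0,E'_0(s),\rho')\bigr),\\[2pt]
\con_i(u)&=&\bigl(\s{Rer}(\pk_i,E_i(a,\tilde c),\rho),\ \s{Rer}(\pk'_i,E'_i(a,\tilde c'),\rho')\bigr).
\end{array}
\]
Points and derivations have polynomial length, independent of $\kappa$. Read them as binary numbers below $N=2^{\poly(\lambda)}$. Put $\Lambda=11rN$, and let $\kappa$ be the least integer with
\begin{equation}\label{eq:kappa}
2^\kappa\;\geq\;2^\lambda\cdot3(L+1)\,N\,\Lambda^{L+1}.
\end{equation}
Then $\kappa$ is polynomially bounded.

\begin{definition}[Tag program]
Let $K_0,\dots,K_L$ be independent keys for $F$, with tags as outputs. Write $\s{check}(i,x,\theta)$ for the condition $H(\theta)=H(F(K_i,x))$. Given a circuit $f$ from levels and points to bits, the circuit $T[f]$ has two entries:
\[
\begin{array}{rcll}
\s{derive}(i,u,\tilde\theta)&=&F(K_i,\con_i(u)) &\text{if $\s{check}(i-1,x_j,\theta_j)$ for every premise $x_j$ of $u$,}\\
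\s{test}(i,x,\theta)&=&f(i,x) &\text{if $\s{check}(i,x,\theta)$.}
\end{array}
\]
In all other cases it returns $\bot$.
\end{definition}

The two tests of interest are
\[
f_{\lf}(i,(c,c'))=\s{obs}(\s{Dec}(\sk_i,c)),\qquad
f_{\rt}(i,(c,c'))=\s{obs}(\s{Dec}(\sk'_i,c')).
\]

\begin{definition}[The implementation]
$\s{Setup}$ generates a live left track and an idle right track, and publishes their public parts and $\Ob(T[f_{\lf}])$. An encoding is a triple $(i,x,\theta)$.
\begin{itemize}
\item $\s{New}$ picks $u=(s,\rho,\rho')$ uniformly, and returns $G(s)$ and $(0,\con_0(u),\s{derive}(0,u))$.
\item $\s{Op}$, given $a$ and encodings $(i-1,x_j,\theta_j)$, picks $\rho,\rho'$ uniformly. With $u=(a,\tilde x,\rho,\rho')$ it returns $(i,\con_i(u),\s{derive}(i,u,\tilde\theta))$.
\item $\s{Obs}$ is $\s{test}$, and $\s{Val}(i,(c,c'),\theta)=\s{Dec}(\sk_i,c)$.
\end{itemize}
\end{definition}

Requirements (1)--(3) of Definition~\ref{def:impl} follow from the correctness of decryption and obfuscation, since $\s{derive}$ and $\s{test}$ make the same check. Identifiers rarely collide because $G$ is pseudorandom. The right track is used only in the proof.

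\subsection{Security properties}

The plan is to run $Q$ on the right track while $P$ runs on the left, to exchange $f_{\lf}$ for $f_{\rt}$, and then to remove $P$. There are two obstacles.

The first is that $T[f_{\lf}]$ and $T[f_{\rt}]$ compute different functions, so obfuscation does not directly hide the exchange. They agree on the points derivable from the honest messages, but we cannot build that set into the program. Lemmas~\ref{lem:block} and~\ref{lem:closure} overcome this. The second is that running $Q$ requires decrypting its inputs, while we also need its outputs to be hidden. Here the clocks help, and Lemma~\ref{lem:track} introduces $Q$ one level at a time.

For the first two lemmas fix both tracks, and thus the functions $\con_i$. Probabilities are over the keys $K_i$ and the obfuscation of the tag program. An \emph{observer} is a circuit of size $N\cdot\poly(\lambda)$. It receives a program and makes polynomially many adaptive queries $(i,x)$, which are answered by $F(K_i,x)$. The \emph{closure} $\Cl$ of its queries is the least set that contains them and satisfies, for every derivation $u$ of every level $i$,
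\[
(i-1,x_j)\in\Cl\text{ for all premises $x_j$ of $u$}\quad\Longrightarrow\quad(i,\con_i(u))\in\Cl .
\]
It can be computed from the queries by a circuit of size $N\cdot\poly(\lambda)$, with one conjunction for each derivation. An observer \emph{avoids} $(i,x)$ if, whatever program and answers it gets, it accepts only when $(i,x)\notin\Cl$ at the end of its run.

We modify $T[f]$ by two kinds of \emph{marks}:
\[
\begin{array}{ll}
\s{block}(i,x) & \text{$\s{check}(i,x,\theta)$ fails for every $\theta$;}\\
\s{cut}(i,x,t) & \text{$\s{derive}(i,u,\tilde\theta)$ returns $\bot$ whenever $u<t$ and $\con_i(u)=x$.}
\end{array}
\]
We identify $\s{cut}(i,x,0)$ with the absence of a cut. There will be at most one mark of each kind on each level, so the marked circuits have polynomial size. Marks do not affect the answers to queries. For a set $\Mk$ of marks, let $p_D(\Mk)$ be the probability that the observer $D$ accepts an obfuscation of $T[f]$ with these marks.

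\begin{lemma}[Blocking]\label{lem:block}
Let $f$ have polynomial size, let $\Mk$ have marks only on levels above $i$, and let $D$ avoid $(i,x)$. Then
\[
\bigl|p_D(\Mk)-p_D(\Mk+\s{block}(i,x))\bigr|\leq\Lambda^{i+1}\delta .
\]
\end{lemma}

\begin{proof}
By induction on $i$. Each appeal to the induction hypothesis adds one computation of $\Cl$ to the observer, and these appeals are nested at most $L$ deep. Hence all the distinguishers in the proof have size $N\cdot\poly(\lambda)$ for a single polynomial. By~\eqref{eq:kappa} this is less than $2^\kappa$.

\medskip\noindent\emph{Cutting the derivations of $x$.}
Let $\Mk'$ be either $\Mk$ or $\Mk+\s{block}(i,x)$, and put $\Mk_t=\Mk'+\s{cut}(i,x,t)$. We show that for $0\leq t<N$
\begin{equation}\label{eq:cut}
|p_D(\Mk_t)-p_D(\Mk_{t+1})|\leq r(2\Lambda^i+1)\delta .
\end{equation}
If $t$ is not a derivation of level $i$ with conclusion $x$, the two circuits compute the same function and the difference is at most $\delta$. Suppose that it is such a derivation. If $i=0$ then $(0,x)$ belongs to every closure, so $D$ never accepts and the difference is $0$.

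If $i>0$, let $x_1,\dots,x_r$ be the premises of $t$. Whenever $D$ accepts, $(i,x)\notin\Cl$, and so $(i-1,x_j)\notin\Cl$ for some $j$. Let $D_j$ run $D$, and accept if $D$ accepts and $j$ is the least such index. Then $p_D=\sum_jp_{D_j}$ for every set of marks, and $D_j$ avoids $(i-1,x_j)$. Consider the sequence
\[
\Mk_t,\qquad \Mk_t+\s{block}(i-1,x_j),\qquad \Mk_{t+1}+\s{block}(i-1,x_j),\qquad \Mk_{t+1}.
\]
By the induction hypothesis the first and last steps each change $p_{D_j}$ by at most $\Lambda^i\delta$. The two middle circuits compute the same function, since both reject the derivation $t$ on account of its blocked premise. So the middle step changes $p_{D_j}$ by at most $\delta$. Summing over $j$ gives~\eqref{eq:cut}.

\medskip\noindent\emph{Blocking $x$ once it is cut.}
We show that
\begin{equation}\label{eq:block}
\bigl|p_D(\Mk+\s{cut}(i,x,N))-p_D(\Mk+\s{block}(i,x)+\s{cut}(i,x,N))\bigr|\leq5\delta .
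\end{equation}
We may assume that $D$ rejects instead of querying $(i,x)$, since it would reject after that query anyway. All its queries of level $i$ can then be answered from $K_i\{x\}$. With all derivations of $x$ cut, the circuit uses $F(K_i,x)$ only through $y=H(F(K_i,x))$, in $\s{check}$. We make four changes.
\begin{enumerate}
\item Replace $K_i$ in the circuit by $K_i\{x\}$ and the constant $y$. The function is unchanged.
\item Replace $F(K_i,x)$ in the definition of $y$ by a uniform tag.
\item Replace $y$ by a uniform string. Except with probability at most $\delta$ it is outside the range of~$H$, and then $\s{check}(i,x,\theta)$ always fails.
\item In that case restore $K_i$, remove $y$ and add $\s{block}(i,x)$. The function is unchanged.
\end{enumerate}
Each change costs at most $\delta$, by the security of $\Ob$, $F$, $H$ and $\Ob$ respectively. With the exceptional event this gives~\eqref{eq:block}.

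\medskip
Finally, introduce the full cut by $N$ uses of~\eqref{eq:cut}, add the block by~\eqref{eq:block}, and remove the cut by $N$ more uses of~\eqref{eq:cut}. The total is at most
\[
2Nr(2\Lambda^i+1)\delta+5\delta\;\leq\;11rN\Lambda^i\delta\;=\;\Lambda^{i+1}\delta.\qedhere
\]
\end{proof}

Which premise lies outside the closure is known only at the end of the run. The decomposition $p_D=\sum_jp_{D_j}$ is what lets us block that premise at the beginning.

\begin{lemma}[Closure]\label{lem:closure}
Let $f$ and $f'$ have polynomial size and let $D$ be an observer.
\begin{enumerate}
\item Given $\Ob(T[f])$, the probability that $D$ outputs $(i,x,\theta)$ with $\s{test}(i,x,\theta)\neq\bot$ and $(i,x)\notin\Cl$ is at most $2^{-\lambda}$.
\item Suppose that, whatever program and answers it gets, $D$ accepts only when $f$ and $f'$ agree on $\Cl$. Then its probabilities of accepting $\Ob(T[f])$ and $\Ob(T[f'])$ differ by at most $2^{-\lambda}$.
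\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $(i,x)$ let $D_{i,x}$ accept when $D$ outputs such a triple with this level and point, where $\s{test}$ is evaluated by the program received. It avoids $(i,x)$, and it never accepts a program marked with $\s{block}(i,x)$. By Lemma~\ref{lem:block} it accepts the unmarked program with probability at most $\Lambda^{L+1}\delta$. Sum over the at most $(L+1)N$ pairs and use~\eqref{eq:kappa}.

(2) Order the pairs $(i,x)$ lexicographically. Let $f_t$ agree with $f'$ on the first $t$ pairs and with $f$ on the rest. Then $f_t$ has polynomial size, and $f_t$ and $f_{t+1}$ differ at most at one pair $(i,x)$. If they do not differ, replacing one by the other costs $\delta$. If they do, $D$ avoids $(i,x)$. We then add $\s{block}(i,x)$, replace $f_t$ by $f_{t+1}$, which no longer changes the function of the program, and remove the block. By Lemma~\ref{lem:block} this costs at most $(2\Lambda^{L+1}+1)\delta$. Sum over $t$ and use~\eqref{eq:kappa}.
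\end{proof}

We turn to the tracks. The next lemma is from~\cite{CLTV}; we include the short proof.

\begin{lemma}[Randomised circuits]\label{lem:pio}
Let $C_0(y;\omega)$ and $C_1(y;\omega)$ be polynomial-size circuits with at most $N$ inputs $y$. Suppose that for every $y$ and uniform $\omega$ their outputs have statistical distance at most $2\delta$. Then, for a random key $J$, an attacker distinguishes the obfuscations of $y\mapsto C_0(y;F(J,y))$ and $y\mapsto C_1(y;F(J,y))$ with advantage at most $6N\delta\leq2^{-\lambda}$.
\end{lemma}

\begin{proof}
Let circuit number $t$ use $C_1$ for $y<t$ and $C_0$ otherwise. To pass from $t$ to $t+1$, puncture $J$ at $t$ and build in the output for $t$. Replace $F(J,t)$ by a uniform string, change $C_0$ to $C_1$ in the built-in output, and undo the first two changes. The cost is $\delta+\delta+2\delta+\delta+\delta$.
\end{proof}

Now let $P\approx_LQ$. We define games $\s{Game}(X,Y,\mathit{lead})$, where each of $X$ and $Y$ is $P$, $Q$ or absent (written $-$), and $\mathit{lead}\in\{\lf,\rt\}$ names a side that is not absent.
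\begin{itemize}
\item The left track is idle if $X$ is absent and live otherwise, and likewise for the right track and~$Y$. The attacker gets the public parts of the tracks and $\Ob(T[f_{\mathit{lead}}])$.
\item The identifiers $\tilde n$ are uniform in $I$. The game runs $X$ and $Y$ on plain values, both with the private names $\s{nm}(\tilde n)$.
\item A request for session $j$ with $\beta$ and $(i,(c,c'),\theta)$ is ignored if $\s{test}$ returns $\bot$ or the clock would exceed $L$. Otherwise session $j$ of $X$ is activated with $\beta$ and $\s{Dec}(\sk_i,c)$, and session $j$ of $Y$ with $\beta$ and $\s{Dec}(\sk'_i,c')$.
\item Let $v$ and $v'$ be the values they answer, taking $0^\ell$ for an absent side, and let $h$ be the new clock. The attacker gets the bit string of the leading side and $(h,x,F(K_h,x))$, where $x$ consists of fresh encryptions of $v$ under $\pk_h$ and of $v'$ under $\pk'_h$.
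\end{itemize}
The record of a game is that of its leading side.

\begin{lemma}[Plain values]\label{lem:plain}
The compiled $P$ is indistinguishable from $\s{Game}(P,-,\lf)$, even if the attacker is given the record at the end.
\end{lemma}

\begin{proof}
By Definition~\ref{def:impl} the registers of the compiled $P$ always hold valid encodings, and their values are those that $P$ computes from the values it receives. Every answer is the result of a final $\s{id}$, with coins $\rho,\rho'$ used nowhere else. Hence its point consists of fresh encryptions of its value and of $0^\ell$, and its tag is $F(K_h,x)$. The only remaining difference is that the identifiers are outputs of $G$. Their seeds have no other influence on the attacker's view or the record, so they can be replaced by uniform strings.
\end{proof}

\begin{lemma}[Adding a track]\label{lem:track}
$\s{Game}(X,-,\lf)$ is indistinguishable from $\s{Game}(X,Y,\lf)$, even if the attacker is given the record at the end. Symmetrically, $\s{Game}(-,Y,\rt)$ is indistinguishable from $\s{Game}(X,Y,\rt)$.
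\end{lemma}

\begin{proof}
For $0\leq k\leq L+1$ define game $k$ as follows. The right evaluators of levels below $k$ are live and the others are idle. An activation is passed to $Y$ only if the new clock is below $k$. For other activations nothing is decrypted on the right, and $v'=0^\ell$. Clocks increase, so each session of $Y$ performs an initial segment of its activations. Games $0$ and $L+1$ are those of the statement.

Compare games $k$ and $k+1$. Neither uses $\sk'_k$. Indeed the tag program uses $f_{\lf}$, the right evaluator of level $k+1$ is idle if it exists, and an activation whose new clock is at most $k$ has an input of level less than $k$. So in both games we can replace $\pk'_k$ by a lossy key, at negligible cost.

The two games now differ in the values encrypted on the right in answers of level $k$, and in whether $E'_k$ is idle or live. The first difference does not change the distribution of the answers. For the second, fix all keys except $J'_k$. With uniform coins, the idle and live circuits both produce on every input a ciphertext within distance $\delta$ of uniform. The rest of the game can be run in polynomial time from $E'_k$, without $J'_k$, so Lemma~\ref{lem:pio} applies.

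All these reductions know $\tilde n$ and the left keys, and can supply the record. The other half of the lemma follows by exchanging the sides.
\end{proof}

The reductions to $G$ and to DDH in these two lemmas run in polynomial time. This is essential, since an observer is large enough to break both. In the next lemma they play no part, and the observer is given the decryption keys.

\begin{lemma}[Changing the lead]\label{lem:lead}
$\s{Game}(P,Q,\lf)$ is indistinguishable from $\s{Game}(P,Q,\rt)$. Except with negligible probability, the record of the first is the record of an $L$-bounded symbolic run of $P$.
\end{lemma}

\begin{proof}
The range of $G$ contains at most a fraction $2^{-\lambda}$ of $I$. So, except with negligible probability, the identifiers $\tilde n$ are distinct and outside that range. Fix such an $\tilde n$, both tracks, the coins of the attacker, and the coins for encrypting the answers.

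Let the observer $D$ play $\s{Game}(P,Q,\lf)$ with the attacker. It uses the program it receives as the tag program, and obtains the tag of each answer by a query. Whenever a request with encoding $(i,x,\theta)$ is not ignored, $D$ first computes the closure of its queries so far. If $(i,x)$ is not in it, $D$ \emph{stops}: it outputs $(i,x,\theta)$ and rejects. If it never stops, it accepts when the attacker outputs $1$. Its size is $N\cdot\poly(\lambda)$.

Whatever program and answers $D$ gets, the following invariant holds. There is an $L$-bounded script avoiding $\tilde n$ whose symbolic runs in $P$ and in $Q$ are the activations performed so far, with the same clocks. Moreover, for every $(i,(c,c'))\in\Cl$ there is a recipe $R$ of level $i$, avoiding $\tilde n$, with
\begin{equation}\label{eq:inv}
\s{Dec}(\sk_i,c)=\val_P(R)\qquad\text{and}\qquad\s{Dec}(\sk'_i,c')=\val_Q(R).
\end{equation}
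We prove this by induction on the number of activations. The input of a new activation is in the previous closure, and its recipe extends the script. For the extended script we obtain~\eqref{eq:inv} by induction on the generation of $\Cl$.
\begin{itemize}
\item For the $k$th query take $R=z_k$.
\item For the conclusion of $(s,\rho,\rho')$ take the identifier $G(s)$. It is not in $\tilde n$.
\item For the conclusion of $(a,\tilde x,\rho,\rho')$ take $\s{op}_a(R_1,\dots,R_r)$, where $R_j$ is a recipe for the premise~$x_j$.
\end{itemize}
In the last two cases~\eqref{eq:inv} holds because both tracks are live and decryption is correct for all coins.

Since $P\approx_LQ$, the invariant has two consequences. The two protocols answer with the same bit strings until $D$ stops, and $f_{\lf}$ and $f_{\rt}$ agree on $\Cl$. By the first, for either value of $\mathit{lead}$, when $D$ is given $\Ob(T[f_{\mathit{lead}}])$ it reproduces $\s{Game}(P,Q,\mathit{lead})$ exactly until it stops. By Lemma~\ref{lem:closure}(1) it stops with probability at most $2^{-\lambda}$. By the second, Lemma~\ref{lem:closure}(2) applies to~$D$. So for the fixed choices the attacker's advantage is at most $3\cdot2^{-\lambda}$, and averaging over them proves the first claim. If $D$ does not stop, the invariant provides the script for the second claim.
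\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P\approx_LQ$. By Lemmas~\ref{lem:plain}, \ref{lem:track}, \ref{lem:lead} and~\ref{lem:track}, in this order, the compiled $P$ is indistinguishable from each of
\[
\s{Game}(P,-,\lf),\quad\s{Game}(P,Q,\lf),\quad\s{Game}(P,Q,\rt),\quad\s{Game}(-,Q,\rt).
\]
The last game does not mention $P$. The same argument for $Q\approx_LQ$ shows that the compiled $Q$ is indistinguishable from it too. This proves the clause on equivalences.

For traces, take a polynomial-time predicate that holds of the records of all $L$-bounded symbolic runs of $P$. By Lemma~\ref{lem:lead} for $P\approx_LP$, it fails in $\s{Game}(P,P,\lf)$ with negligible probability. An attacker that is given the record can evaluate it. So by Lemmas~\ref{lem:track} and~\ref{lem:plain} it fails for the compiled $P$ with negligible probability.
\end{proof}

\section{Conclusion and Further Work}\label{sec:concl}

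We have shown that, under Assumption~\ref{ass}, efficiency is the only obstacle to implementing the data and logic of a psi-calculus securely, within chosen bounds on size and depth. A proof of bisimilarity for a system of roles is then a proof of computational security, whatever primitives it postulates. Proposition~\ref{prop:io} shows that this generality requires obfuscation, and Proposition~\ref{prop:approx} that it depends on the exactness of the symbolic equivalence.

Three restrictions remain. The depth bound enters through the chain of keys and through the loss $\Lambda^{L+1}$ in Lemma~\ref{lem:block}, and we do not know whether it can be removed. Whoever generates the public parameters can decrypt every message, so it would be valuable to obtain them from a public random string. Finally, our sessions are deterministic and scheduled by the attacker. For agents with internal nondeterminism a bisimulation chooses matching transitions in a way that need not be efficient, and the right computational statement for them is still to be found.

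\end{document}
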